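\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ricci}{Ricci}

\begin{document}

\begin{abstract}
We classify locally the biconservative surfaces in the 3-manifolds of constant scalar curvature that admit rotations about each of their points. In the Heisenberg group, in the Berger spheres and in $\widetilde{SL}_2(\R)$ they are minimal surfaces or Hopf cylinders of constant mean curvature. In $\mathbb S^2\times\R$, in $\mathbb H^2\times\R$ and in the spaces of Schwarzschild type, those with non constant mean curvature are surfaces of revolution.
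\end{abstract}

\title[Biconservative surfaces in rotationally symmetric three-manifolds]{Biconservative surfaces in rotationally symmetric three-manifolds of constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $M^2$ be a surface in a Riemannian manifold $N^3$, with unit normal $\eta$, shape operator $A$ and mean curvature function $f=\trace A$. The surface is {\it biconservative} if
\begin{equation}\label{eq:bic}
2A(\grad f)+f\grad f=2f\ricci^N(\eta)^{\top}.
\end{equation}
As we recall in Section~\ref{sec:stress}, this means that its stress-bienergy tensor is divergence-free.

The notion is due to Caddeo, Montaldo, Oniciuc and Piu \cite{CMOP}. They proved that, in a space form, a biconservative surface with $\grad f\neq0$ is locally a surface of revolution, and they found the equation of its profile curve (see also \cite{HV} for $\R^3$, and \cite{Fu}). Their result has been followed by global ones, such as \cite{NO}, and by a description of the biconservative hypersurfaces of Euclidean spaces of any dimension \cite{BSV}. All these works start from the vanishing of the right-hand side of \eqref{eq:bic}, which makes $\grad f$ a principal direction.

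This starting point is lost when the curvature of $N$ is not constant. Fetcu \cite{F1} has treated $\mathrm{Sol}_3$. In the homogeneous spaces $\E(\kappa,\tau)$ with 4-dimensional isometry group, the local results in the literature require an additional hypothesis on the surface. Montaldo, Onnis and Passos Passamani \cite{MOP} described the biconservative surfaces that have constant mean curvature (CMC), or constant angle, or are $SO(2)$-invariant; the Lorentzian counterpart is in \cite{Y}. In $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$, Fetcu \cite{F2} and, in any dimension, Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} assume that $\grad f$ is a principal direction.

In this paper we remove these hypotheses. When the bundle curvature $\tau$ is not zero, only the trivial examples exist.\vspace{2mm}

\noindent{\bf Theorem~\ref{teo:ekt}.}
{\em A surface in $\E(\kappa,\tau)$, with $\tau\neq0$ and $\kappa\neq4\tau^2$, is biconservative if and only if it is minimal or an open part of a Hopf cylinder over a curve of constant geodesic curvature.}\vspace{2mm}

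We treat the case $\tau=0$ within the class of warped products $I\times_\varphi\MM^2(\kappa)$, where $\MM^2(\kappa)$ is the simply connected 2-dimensional space form of curvature $\kappa$. Those of constant scalar curvature comprise the space forms, the products $\MM^2(\kappa)\times\R$, and the Schwarzschild and (anti-)de Sitter--Schwarzschild spaces, which are not homogeneous.\vspace{2mm}

\noindent{\bf Theorem~\ref{teo:warped}.}
{\em Let $N^3=I\times_\varphi\MM^2(\kappa)$. Assume that $N$ has constant scalar curvature, or that $\varphi$ is analytic and satisfies no algebraic differential equation. Then a biconservative surface in $N$ with nowhere vanishing $\grad f$ is, locally, a surface of revolution.}\vspace{2mm}

The profile curves are the solutions of the ODE in Proposition~\ref{pro:revolution}. In particular, the assumption on $\grad f$ in \cite{F2} is automatically satisfied. Together, the two theorems extend the result of \cite{CMOP} as follows.\vspace{2mm}

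\noindent{\bf Corollary~\ref{cor:main}.}
{\em Let $N^3$ have constant scalar curvature, and suppose that each of its points is fixed by a non trivial one-parameter group of isometries. If $M^2\subset N^3$ is biconservative and $\grad f$ vanishes nowhere, then $N$ is locally conformally flat and $M$ is, locally, a surface of revolution.}\vspace{2mm}

Equation \eqref{eq:bic} is overdetermined, and a direct elimination is impractical. In $\E(\kappa,\tau)$ we take $f$ and the angle function as coordinates, prove that $A$ is an algebraic function of them, and exclude all its possible Puiseux expansions at $f=0$. In warped products we find a first integral which makes the Codazzi equations linear. We do not settle the case of an arbitrary warping function, nor that of all homogeneous spaces with 3-dimensional isometry group.\vspace{2mm}

{\bf Conventions.}
Manifolds are connected and smooth, and surfaces are immersed. The shape operator is $AX=-\overline\nabla_X\eta$. A variable used as a subscript denotes a partial derivative.

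\section{The stress-bienergy tensor and the Codazzi equations}\label{sec:stress}

The bienergy of a map is half the integral of the squared norm of its tension field. Its stress-energy tensor $S_2$ was introduced in \cite{J} and studied in \cite{LMO}. For a surface in $N^3$ one has $S_2=2fA-\frac12f^2I$. The Codazzi equation can be written as
\begin{equation}\label{eq:divA}
\Div A=\grad f-\ricci^N(\eta)^\top ,
\end{equation}
so $\Div S_2=0$ is equivalent to \eqref{eq:bic}.

Let $M$ be biconservative with $f\neq0$, and let $\{X_1,X_2\}$ be a local orthonormal frame such that $\ricci^N(\eta)^\top=\rho X_1$. Throughout the paper we put
$$
A=\begin{pmatrix}a&b\\ b&d\end{pmatrix},\qquad u=\log|f|,\qquad t=\frac{3f}2,\qquad x=t-a=d+\frac f2,
$$
$$
Q=\det\Big(A+\frac f2I\Big)=2fx-x^2-b^2,\qquad \omega_i=\langle\nabla_{X_i}X_1,X_2\rangle .
$$
Then \eqref{eq:bic} reads
\begin{equation}\label{eq:bic-frame}
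(2f-x)X_1u+bX_2u=\rho,\qquad bX_1u+xX_2u=0,
\end{equation}
and implies
\begin{equation}\label{eq:du}
Q\,X_1u=\rho x,\qquad Q\,X_2u=-\rho b .
\end{equation}
Equation \eqref{eq:divA} becomes
\begin{equation}\label{eq:codazzi}
\begin{cases}
X_1b-X_2a=-\omega_1(a-d)-2\omega_2b,\\
X_1d-X_2b=\omega_2(a-d)-2\omega_1b+\rho .
\end{cases}
\end{equation}

\begin{remark}\label{rem:analytic}
If $N$ is real analytic, then $M$ is real analytic where $Q\neq0$. Indeed, solve \eqref{eq:bic} for $\grad f$ and take the divergence. If $M$ is written as a graph, this gives a quasilinear elliptic equation of order four with analytic coefficients. Smooth solutions of such equations are analytic \cite{Mo}.
\end{remark}

\begin{remark}\label{rem:puiseux}
We shall use two classical facts about fields of characteristic zero. A derivation extends uniquely to an algebraic extension. If $K$ is algebraically closed and $y$ is transcendental over $K$, the algebraic closure of $K(y)$ embeds in the field of Puiseux series in $y$, and in that of Puiseux series in $1/y$, over $K$. Hence differential equations between algebraic functions can be expanded term by term. Limits and the symbols $O$, $o$, $\sim$ always refer to such formal expansions, and not to points of $M$.
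\end{remark}

\section{Biconservative surfaces in $\E(\kappa,\tau)$}\label{sec:ekt}

The space $\E(\kappa,\tau)$ fibers over $\MM^2(\kappa)$, and the fibers are the orbits of a unit Killing field $\xi$. A {\it Hopf cylinder} is the inverse image of a curve, and its mean curvature function is the geodesic curvature of that curve. In this section $\tau\neq0$ and $\delta=\kappa-4\tau^2\neq0$. By a homothety and a choice of orientation we may take $\tau=1$.

Write $\xi=T+\nu\eta$ along $M$, and let $J$ be the rotation by $\pi/2$ in $TM$. Then (see \cite{D})
\begin{equation}\label{eq:daniel}
\begin{gathered}
\ricci^N(\eta)^\top=-\delta\nu T,\\
\nabla_XT=\nu(AX-JX),\qquad X\nu=-\langle AX-JX,T\rangle .
\end{gathered}
\end{equation}
Since $A$ is symmetric, $T$ cannot vanish on an open set.

We want to show that $f$ is constant. We therefore suppose that $M$ is biconservative with $f\neq0$, $\grad f\neq0$ and $T\neq0$, and we look for a contradiction, shrinking $M$ when necessary. Put
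$$
s=|T|=\sqrt{1-\nu^2},\quad \eps=\frac{\nu}{s^2},\quad X_1=\frac Ts,\quad X_2=JX_1,\quad Y_i=-\frac{X_i}s .
$$
By \eqref{eq:daniel} we have $\rho=-\delta\nu s$, $s\omega_1=\nu(b-1)$, $s\omega_2=\nu d$, and
$$
Y_1\nu=a,\qquad Y_2\nu=b+1 .
$$
Equations \eqref{eq:codazzi} become
\begin{align}
Y_1b-Y_2a&=\eps\,[f(b+1)-2a],\label{eq:I}\\
Y_1d-Y_2b&=\eps\,[2b(b-1)-(a-d)d]+\delta\nu.\label{eq:II}
\end{align}
Where $\nu Q\neq0$, put $\Lambda=Q/(\delta\nu)$. Then \eqref{eq:du} gives
$$
Y_1u=x/\Lambda,\qquad Y_2u=-b/\Lambda,
$$
that is, $\Lambda\,du+d\nu=-tT^\flat-(JT)^\flat$. On $(X_1,X_2)$ the forms $dT^\flat$ and $d(JT)^\flat$ take the values $-2\nu$ and $\nu f$. Exterior differentiation thus yields
\begin{equation}\label{eq:closed}
(bY_1+xY_2)\Lambda=-tb-2f\eps\Lambda .
\end{equation}
The field $bY_1+xY_2$ annihilates $u$, and its value on $\nu$ is
$$
j=tb+x .
$$

The first lemma disposes of the degenerate cases, among which is the constant angle case of \cite{MOP}.

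\begin{lemma}\label{lem:degenerate}
None of the functions $\nu$, $Q$, $j$ vanishes on an open set.
\end{lemma}

\begin{proof}
If $\nu\equiv0$, then $a=0$, $b=-1$ and $\rho=0$. By \eqref{eq:du}, $Q=\frac34f^2-1$ vanishes, so $f$ is constant. Hence we may assume $\nu\neq0$.

If $Q\equiv0$, then $x=b=0$ by \eqref{eq:du}, and $2fY_1u=\delta\nu$ by \eqref{eq:bic-frame}. Equation \eqref{eq:II} gives $4f^2=-5\delta s^2$. Then $Y_1u=Y_1\log s=-\eps t$, whence $3f^2=-\delta s^2$, a contradiction. Hence we may assume $Q\neq0$.

Finally, let $j\equiv0$. Then
$$
x=-tb,\quad a=t(b+1),\quad d=-t\big(b+\tfrac13\big),\quad Q=-b\big[b+t^2\big(b+\tfrac43\big)\big].
$$
If $b\equiv-1$, then $\nu$ is constant and \eqref{eq:II} becomes
$$
\tfrac32\delta\nu f^2=\big(\tfrac34f^2-1\big)\big(\eps(4+f^2)+\delta\nu\big),
$$
so $f$ is constant. Otherwise we may assume $b\neq-1$. Then $d\nu\neq0$, and $u$ is a function of $\nu$ with $u'=-b/(\Lambda(b+1))$. This is a non trivial quadratic equation for $b$, so $b$ and $\Lambda$ are also functions of $\nu$. Now \eqref{eq:closed} gives $3b=-4\eps\Lambda$, and therefore
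\begin{equation}\label{eq:dependent}
b+t^2\big(b+\tfrac43\big)=\tfrac34\delta s^2,\qquad t'=\frac{4\eps t}{3(b+1)} .
\end{equation}
We compute $-(1+t^2)(b+1)b'/\eps$ in two ways, by differentiating the first equation and from \eqref{eq:II}. This gives
$$
\tfrac32\delta s^2(b+1)+\tfrac83t^2\big(b+\tfrac43\big)
=2b(b-1)+\delta s^2+2t^2\big(b+\tfrac13\big)\big(b+\tfrac43\big).
$$
By \eqref{eq:dependent} this reduces to $\delta s^2(3b+1)=\delta s^2(3b-3)$, which is false.
\end{proof}

\subsection{The general case}
We may now assume $\nu Qj\neq0$. Then $(\nu,u)$ are analytic coordinates. Put
$$
\partial=\Lambda^{-1}\partial_u,\qquad Z=\partial_\nu-\partial,\qquad \ell=\Lambda_\nu/\Lambda ,
$$
so that $Y_1=a\partial_\nu+x\partial$, $Y_2=(b+1)\partial_\nu-b\partial$ and
\begin{equation}\label{eq:comm}
[\partial_\nu,\partial]=-\ell\,\partial .
\end{equation}
Equation \eqref{eq:closed}, and equation \eqref{eq:I} with $a=t(b+1)-j$, take the form
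\begin{gather}
j\ell=-tb/\Lambda-2f\eps,\label{eq:III}\\
bZj+j_\nu-jZb+tb(b+1)/\Lambda=2\eps\,[j-f(b+1)].\label{eq:Ij}
\end{gather}
We also introduce the complex functions $q=f-x-ib$ and $h=f/2+i$. They satisfy
$$
q\bar q=f^2-Q=f^2-\delta\nu\Lambda,\qquad Y_1+iY_2=(\bar q+h)\partial_\nu+(f-\bar q)\partial .
$$
Equations \eqref{eq:I} and \eqref{eq:II} are equivalent to the pair
\begin{align}
(\bar q+h)q_\nu+(f-\bar q)\partial q&=2\eps(h-\bar q)q+\frac{f(f-q)}{2\Lambda}-\delta\nu,\label{eq:C}\\
(q+\bar h)\bar q_\nu+(f-q)\partial\bar q&=2\eps(\bar h-q)\bar q+\frac{f(f-\bar q)}{2\Lambda}-\delta\nu.\label{eq:Cbar}
\end{align}
Note that $q\not\equiv f$ because $Q\neq0$, and $q\not\equiv0$ by \eqref{eq:C}. All the equations are symmetric under $i\mapsto-i$, which exchanges $q$ and $\bar q$.

We work in an algebraic closure of the field of germs of meromorphic functions of $(\nu,u)$. Let $K$ be the algebraic closure of $\C(\nu,f)$ in it. The next two lemmas show that $q,\bar q\in K$.

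\begin{lemma}\label{lem:dependent}
The functions $q$ and $\bar q$ are algebraically dependent over $K$.
\end{lemma}

\begin{proof}
Suppose not, and put $z=\bar q$, so that $K(q,\bar q)=K(z,\Lambda)$. Let $\OO$ be the ring of the rational functions of $\Lambda$ over $K(z)$ that are finite at $\Lambda=\infty$. Put $c=\partial\log(q\bar q)$. In this proof, $\equiv$ denotes equality at $\Lambda=\infty$ of expressions that are polynomial in $c$ with coefficients in $\OO$.

The elements $q/\Lambda$ and $j/\Lambda$ are units of $\OO$, so $\ell\equiv0$ by \eqref{eq:III}. Thus $\partial_\nu\log(q\bar q)\equiv1/\nu$ and $\partial\Lambda/\Lambda\equiv c$. The derivations
$$
Y=(z+h)\partial_\nu+(f-z)\partial,\qquad
\widetilde Z=\Big(1+\frac{\bar h}q\Big)\partial_\nu-\Big(1-\frac fq\Big)\partial
$$
span the same $\OO$-module as $\partial_\nu$ and $\partial$. By \eqref{eq:C} and \eqref{eq:Cbar}, $Yq/q$ and $\widetilde Zz$ lie in $\OO$, hence so do the coefficients of $[\widetilde Z,Y]$. Moreover,
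$$
Yz/z=Y\log(q\bar q)-Yq/q\in(f-z)c+\OO .
$$
It follows that $\partial_\nu$ and $\partial$ map $\OO$ into $\OO+\OO c$. Applying \eqref{eq:comm} to $\log(q\bar q)$ gives $c_\nu\in\OO+\OO c$. Applying $[\widetilde Z,Y]$ to $\log z$ gives $\widetilde Zc\in\OO+\OO c$, and hence $\partial c\in\OO+\OO c$. At $\Lambda=\infty$ these relations are
\begin{equation}\label{eq:limit}
\begin{gathered}
Zz\equiv-2\eps z,\qquad (f+h)\frac{\partial z}z\equiv(f-z)c+4\eps z+\frac{z+h}\nu,\\
c_\nu\equiv0,\qquad Z\Big(\frac{\partial z}z\Big)\equiv0 .
\end{gathered}
\end{equation}
So, at $\Lambda=\infty$, the coefficient of $c$ is $2\eps z/(f-z)$ in $\partial c$, and $z(f-z)/(f+h)$ in $z_\nu$. Consequently \eqref{eq:comm}, applied to $c$, is a quadratic equation for $c$ over $\OO$ whose leading coefficient is
$$
\equiv\frac{2\eps fz}{(f+h)(f-z)}\neq0 .
$$

Thus $c$ is algebraic over $K(z,\Lambda)$ and bounded at $\Lambda=\infty$. Taking constant terms of Puiseux series, we obtain two commuting derivations $\partial_\nu$, $\partial$ of the algebraic closure of $K(z)$ for which \eqref{eq:limit} holds with equalities.

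Let $K_0$ be the field of constants of $Z$ there. It is preserved by $\partial$ and contains $f$, $\zeta=z/s^2$ and $\partial z/z$. Since $Z\nu=1$, the element $\nu$ is transcendental over $K_0$. By \eqref{eq:limit}, $c$ lies in $K_0(\nu)$ and has a simple pole at $\nu=0$, with residue $(\zeta+h)/(\zeta-f)\neq0$. On $K_0(\nu)$ we have $Z=d/d\nu$, while $\partial$ acts only on the coefficients. Hence $c_\nu=Zc+\partial c$ has a double pole, contradicting $c_\nu=0$.
\end{proof}

From now on, in this section, a prime denotes $\partial_\nu$ acting on the coefficients of an expansion, and $\zeta$ denotes a quantity independent of $\nu$.

\begin{lemma}\label{lem:algebraic}
The functions $q$ and $\bar q$ belong to $K$.
\end{lemma}

\begin{proof}
If $\Lambda\in K$, then \eqref{eq:III} gives $t(\Lambda_\nu+1)b+\Lambda_\nu x\in K$. So $(x,b)$ lies on a line and on the irreducible conic $(x-f)^2+b^2=q\bar q$, both defined over $K$, and the claim follows.

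Suppose that $\Lambda\notin K$, and this time put $c=\partial\Lambda/\Lambda$. By Lemma~\ref{lem:dependent}, $q$, $\bar q$ and $\ell$ are algebraic over $K(\Lambda)$. At least one of $q,\bar q$ is not in $K$, so \eqref{eq:C} or \eqref{eq:Cbar} shows that $c$ is algebraic over $K(\Lambda)$ too. We expand at $\Lambda=\infty$. If $\partial^0$ denotes differentiation of the coefficients, then
$$
\partial_\nu=\partial^0_\nu+\ell\,\Lambda\partial_\Lambda,\qquad
\partial=\Lambda^{-1}\partial_u^0+c\,\Lambda\partial_\Lambda ,
$$
and \eqref{eq:comm} gives
\begin{equation}\label{eq:flat}
c_\nu+\ell c=\partial\ell .
\end{equation}
Write $q\sim q_0\Lambda^\alpha$ and $\bar q\sim\bar q_0\Lambda^\beta$. Then $\alpha+\beta=1$ and $q_0\bar q_0=-\delta\nu$. By symmetry we assume $\alpha\geq\beta$.

{\it Case 1: $j$ is unbounded.} If $\alpha>\beta$, then $b/j$ is bounded, and if $\alpha=\beta$, then $b/\Lambda\to0$. In both cases $\ell\to0$ by \eqref{eq:III}. Hence, if $c$ has a finite limit $c_0$, equation \eqref{eq:flat} gives $c_0'=0$. Put $\lambda=\bar q_0'/\bar q_0$. Dividing \eqref{eq:Cbar} by $q\bar q$ and \eqref{eq:C} by $q$, we obtain
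\begin{gather}
\partial\bar q/\bar q\to\lambda+2\eps,\label{eq:lim1}\\
(\bar q+h)\big(\nu^{-1}-\lambda+o(1)\big)+(f-\bar q)\,\partial q/q=2\eps(h-\bar q)+o(1).\label{eq:lim2}
\end{gather}

If $\beta\neq0$, then $c$ is bounded and $\beta c_0=\lambda+2\eps$. Equation \eqref{eq:lim2} gives $c_0=\nu^{-1}+4\eps$ for $\beta>0$, and $(\beta h-\alpha f)c_0=h/\nu$ for $\beta<0$. Both contradict $c_0'=0$.

If $\beta=0$ and $\bar q_0\neq f$, then $c$ is bounded by \eqref{eq:lim2}, so $\partial\bar q\to0$. Hence $\lambda=-2\eps$ and $\bar q_0=\zeta s^2$. Now \eqref{eq:lim2} gives
$$
\nu(f-\zeta s^2)c_0=-(3\zeta\nu^2+\zeta+h).
$$
This is impossible, because the left-hand side is odd in $\nu$, while the right-hand side is even and not zero.

If $\beta=0$ and $\bar q_0=f$, then $\lambda=0$ and $\bar q-f$ has some degree $-n<0$ in $\Lambda$. By \eqref{eq:lim2}, $(f-\bar q)c$ tends to $\gamma=2\eps(h-f)-(f+h)/\nu$. Then $\partial\bar q\to n\gamma$, and \eqref{eq:lim1} gives $n\gamma=2\eps f$. This is false, as $\gamma$ has a pole at $\nu=0$.

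{\it Case 2: $j$ is bounded.} Then $\delta\nu\Lambda\sim-(1+t^2)b^2$, $q\sim(t-i)b$ and $\bar q\sim(t+i)b$. By \eqref{eq:III}, $j\ell\to-2f\eps$. Put $w=Z\Lambda/\Lambda=\ell-c$. The left-hand side of \eqref{eq:C} equals $(\bar q-f)Zq+(f+h)q_\nu$, so division by $q\bar q$ gives
$$
(1+o(1))\,w=-4\eps-\nu^{-1}+o(1)+O(\ell/b).
$$
If $j\to0$, then $jw\to0$. Hence $Zj$ and $jZb/b$ tend to $0$, while $j_\nu$ is bounded. Dividing \eqref{eq:Ij} by $b$ we get $\eps f=0$, which is false.

So $j\to j_0\neq0$. Then $\ell$ and $c$ have finite limits $\ell_0$ and $c_0=\ell_0+4\eps+\nu^{-1}$, and $Zb/b\to-2\eps$. Equation \eqref{eq:Ij} gives $j_0'+2\eps j_0=-2\eps f$, whence
$$
j_0=-f(1-\zeta s^2),\qquad \ell_0=\frac{2\eps}{1-\zeta s^2}.
$$
At $\nu=0$ we have $\ell_0=n/\nu+O(\nu)$, with $n=2$ if $\zeta=1$ and $n=0$ otherwise. By \eqref{eq:flat}, $c_0'+\ell_0c_0=0$. But the coefficient of $\nu^{-2}$ in this expression is $n^2-1\neq0$.
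\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{teo:ekt}
A surface in $\E(\kappa,\tau)$, with $\tau\neq0$ and $\kappa\neq4\tau^2$, is biconservative if and only if it is minimal or an open part of a Hopf cylinder over a curve of constant geodesic curvature.
\end{theorem}

\begin{proof}
For a CMC surface, \eqref{eq:bic} reduces to $f\nu T=0$, that is, to $f=0$ or $\nu\equiv0$, as observed in \cite{MOP}. It remains to exclude the situation of Lemma~\ref{lem:algebraic}.

We expand at $f=0$, with coefficients algebraic over $\C(\nu)$, so that $\partial_u=f\partial_f$. Let $v$ denote the order in $f$. Put $\alpha=v(q)$ and $\beta=v(\bar q)$, and assume by symmetry that $\alpha\leq\beta$. Multiplied by $\Lambda$, equation \eqref{eq:C} reads
\begin{equation}\label{eq:Cstar}
f\Big(q_u+\frac{q+f}2\Big)-\bar q\,(q_u+q)=\frac Q{\delta\nu}\big[2\eps(h-\bar q)q-(\bar q+h)q_\nu\big].
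\end{equation}
There are four cases.

{\it Case 1: $\alpha+\beta<0$.} Here $v(\Lambda)<0$, so $\partial$ increases orders. By \eqref{eq:Cbar}, $\bar q_\nu/\bar q\to-2\eps$, so the leading coefficient of $\bar q$ is $\zeta s^2$. By \eqref{eq:C}, the limit of $q_\nu/q$ is
$$
-2\eps\quad(\beta<0),\qquad 2\eps\,\frac{i-\zeta s^2}{i+\zeta s^2}\quad(\beta=0),\qquad 2\eps\quad(\beta>0).
$$
Its residue at $\nu=0$ is $0$ or $4$. Hence $\ell$ has the non zero limit $\ell_0=\lim(q_\nu/q)-2\eps-\nu^{-1}$. Then \eqref{eq:III} gives $v(j)>\alpha$, and so $v(x)>\alpha$. This forces $\beta=\alpha=v(b)$. Therefore $\ell_0=-4\eps-\nu^{-1}$ and $b_\nu/b\to-2\eps$, and \eqref{eq:III} gives
$$
j/f\to y=\frac{2\nu^2}{1+3\nu^2}.
$$
On the other hand, dividing \eqref{eq:Ij} by $fb$ we find $y'+2\eps y=-2\eps$. The solutions of this equation are polynomials in $\nu$, a contradiction.

{\it Case 2: $\alpha+\beta\geq0$ and $\alpha\leq0<\beta$.} Here $v(j)=v(b)=\alpha$ and $v(\Lambda)>\alpha$, so \eqref{eq:III} gives $v(\Lambda_\nu)=1$. Hence $0\leq v(\Lambda)\leq1$ and $Q\sim-q\bar q$. The conjugate of \eqref{eq:Cstar}, divided by $Q$, gives
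$$
\beta+1=\Lambda_0\big(2\eps+\lim\bar q_\nu/\bar q\big),\qquad \Lambda_0=\lim\Lambda .
$$
So $\Lambda_0\neq0$ and $\alpha=-\beta<0$. Also, $\Lambda_0$ is constant because $v(\Lambda_\nu)=1$. By \eqref{eq:C}, $q_\nu/q\to2\eps$, whence $\bar q_\nu/\bar q\to\nu^{-1}-2\eps$. We obtain $\beta+1=\Lambda_0/\nu$, which is false.

{\it Case 3: $\alpha>0$.} The right-hand sides of \eqref{eq:Cstar} and of its conjugate are $o(Q)$. If $\alpha<1$, the conjugate equation forces $\alpha+\beta=2$. Then the term of order $1+\alpha$ in \eqref{eq:Cstar} cannot cancel. So $\alpha\geq1$, and the limits $y$, $\bar y$ of $q/f$, $\bar q/f$ satisfy $3y+1=4y\bar y=3\bar y+1$. Hence $y=\bar y\in\{1,-1/4\}$.

If $y=1$, put $p=q-f$ and $\bar p=\bar q-f$. The same two equations show that $p+4\bar p$ and $4p+\bar p$ both have order greater than $\min\{v(p),v(\bar p)\}$. This is impossible, since $p\neq0$.

If $y=-1/4$, then $a\sim f/4$, $x\sim j\sim5f/4$ and $\Lambda\sim15f^2/(16\delta\nu)$. By \eqref{eq:III},
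$$
\frac b\Lambda\to\frac5{6\nu}-\frac{4\eps}3,
$$
so $v(b)=2$. The terms of order one in \eqref{eq:I} give instead $\frac{11}4\lim(b/\Lambda)=\eps/2$, a contradiction.

{\it Case 4: $\alpha=\beta=0$.} We keep the letters $a$, $b$, $\Lambda$ for the limits of these functions at $f=0$. They are algebraic functions of $\nu$, and $a^2+b^2=-\delta\nu\Lambda\neq0$. Equations \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} give
\begin{gather}
ab'-(b+1)a'=-2\eps a,\label{eq:min1}\\
aa'+(b+1)b'=2\eps(b-a^2-b^2)-\delta\nu,\label{eq:min2}
\end{gather}
and $a\Lambda'=0$.

Suppose first that $\Lambda$ is constant, so that $a^2+b^2=n\nu$ with $n\in\C$. Then \eqref{eq:min2} reads $(s^2b)'=-(n/2+\delta\nu)s^2-2n\nu^2$. Hence $b$ is rational and $b\sim-\delta\nu^2/4$ at $\nu=\infty$. Multiplying \eqref{eq:min1} by $a$ we get
$$
bb'-2\eps b^2=\tfrac n2(b+1)-n\nu(b'+2\eps).
$$
At $\nu=\infty$ the left-hand side is $\sim\delta^2\nu^3/4$ and the right-hand side is $O(\nu^2)$, a contradiction.

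Thus $\Lambda'\neq0$ and $a=0$. By \eqref{eq:III} and \eqref{eq:Ij}, $j/f$ has a finite limit $y$, and
\begin{gather}
y=\frac{3\delta\nu/(2b)-2\eps}{2b'/b-1/\nu},\label{eq:y1}\\
(b+1)y'-yb'+\frac{\delta\nu}b\Big(y-\frac32(b+1)\Big)=2\eps(y-b-1).\label{eq:y2}
\end{gather}
These equations hold for every branch of $b$ at $\nu=\infty$. Consider a branch with $b\sim\mu s^2$, $\mu\neq0$. Then \eqref{eq:y1} gives $y\to\frac23-\frac{\delta}{2\mu}$, and the terms of degree one in \eqref{eq:y2} give $2\mu\lim y-\frac32\delta=-2\mu$. Therefore
\begin{equation}\label{eq:mu}
\mu=3\delta/4 .
\end{equation}

To integrate \eqref{eq:min2}, put $l_1=4b-\delta s^2$ and $l_2=2b-2-\delta s^2$. We have $b\not\equiv-1$ and
$$
(b+1)l_1'=-2\eps(b-1)l_1,\qquad (b+1)l_2'=-2\eps b\,l_2 .
$$
By \eqref{eq:mu}, $l_1\not\equiv0$. So $l_2^2=Cs^2l_1$ for some $C\in\C$, that is,
$$
2b=2+(\delta+C)s^2\pm\sqrt{Cs^2\big(4+(\delta+C)s^2\big)} .
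$$
If $C=0$, then $\mu=\delta/2$, against \eqref{eq:mu}. If $C\neq0,-\delta$, the radicand is not a square in $\C(\nu)$. Then $b$ has two branches with distinct non zero values of $\mu$, again against \eqref{eq:mu}. Hence $C=-\delta$ and $b=1+r$, where $r^2=\delta(\nu^2-1)$. Now \eqref{eq:y1} gives
$$
y=\frac{(r^2+\delta)(3r^2+4r+4)}{2r(r^2-r+2\delta)}=\frac{3r+7}2+O(r^{-1}),
$$
and \eqref{eq:y2}, divided by $r'=\delta\nu/r$, becomes
$$
(r+2)y_r-y+\frac r{r+1}\Big(y-\frac32(r+2)\Big)=-\frac2r\,(y-r-2).
$$
As $r\to\infty$ the left-hand side tends to $0$ and the right-hand side to $-1$. This contradiction ends the proof.
\end{proof}

\section{Biconservative surfaces in warped products}\label{sec:warped}

Let $N=I\times_\varphi\MM^2(\kappa)$ have the metric $dr^2+\varphi(r)^2g_\kappa$, and let a dot denote $d/dr$. The Ricci tensor is the sum of a multiple of the metric and of $-D\varphi^2dr^2$, where
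$$
D=\frac{\kappa-\dot\varphi^2+\varphi\ddot\varphi}{\varphi^4}.
$$
Thus $N$ has constant sectional curvature exactly when $D\equiv0$.

We begin with the examples. A curve of constant geodesic curvature in $\MM^2(\kappa)$ is an orbit of a one-parameter group of isometries. In Fermi coordinates about it, $g_\kappa=d\varrho^2+H(\varrho)^2dv^2$, and the group acts by translations of $v$. A {\it surface of revolution} is a surface of the form $(r(s),\varrho(s),v)$, where $s$ now denotes the arc-length of the profile curve. For $\kappa<0$ the rotations may be elliptic, parabolic or hyperbolic. For $\kappa=0$ we also allow translations.

\begin{proposition}\label{pro:revolution}
Write $r_s=\sin\theta$ and $\varphi\varrho_s=\cos\theta$. The principal curvatures of the surface of revolution are
\begin{equation}\label{eq:principal}
a=\theta_s-\frac{\dot\varphi}\varphi\cos\theta,\qquad
d=\frac{H_\varrho}{\varphi H}\sin\theta-\frac{\dot\varphi}\varphi\cos\theta ,
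\end{equation}
and the surface is biconservative if and only if $f=a+d$ satisfies
\begin{equation}\label{eq:ode}
(3a+d)f_s=-2D\varphi^2f\sin\theta\cos\theta .
\end{equation}
All initial values of $(r,\varrho,\theta,f)$ with $(3a+d)Df\sin2\theta\neq0$ determine a local solution with $f_s\neq0$.
\end{proposition}

\begin{proof}
Take $\eta=\cos\theta\,\partial_r-\varphi^{-1}\sin\theta\,\partial_\varrho$. Differentiating $\eta$ along the coordinate curves gives \eqref{eq:principal}. Both sides of \eqref{eq:bic} are multiples of $\partial_s$, and their equality is \eqref{eq:ode}. Where $3a+d\neq0$ we have a regular first order system for $(r,\varrho,\theta,f)$.
\end{proof}

\subsection{The general case}
Let $\Phi$ be a primitive of $\varphi$. We regard $G=\varphi^2$ and $E=9D/4$ as functions of $\Phi$, and from now on a prime denotes $d/d\Phi$. Thus $G'=2\dot\varphi$. We assume that $\varphi$ is analytic and $D\not\equiv0$, and we put $e=E'/E$. We shall deal with three classes of warping functions:
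\begin{itemize}
\item[(a)] $\Phi$ is transcendental over $\C(\varphi,\dot\varphi,\ddot\varphi,\dots)$, and $e$ is not constant;
\item[(b)] $\varphi$ is constant;
\item[(c)] $G$ is a constant multiple of $\Phi^{4/5}$, and $E=-\frac{27}{50}\Phi^{-2}$.
\end{itemize}

\begin{lemma}\label{lem:classes}
If $N$ has constant scalar curvature and $D\not\equiv0$, then $\varphi$ is analytic and one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds, for a suitable choice of the sign of $r$ and of the primitive $\Phi$.
\end{lemma}

\begin{proof}
The scalar curvature equals the constant $6k$ when $2\varphi\ddot\varphi=\kappa-\dot\varphi^2-3k\varphi^2$. So $\varphi$ is analytic, and there is a constant $m\neq0$ such that
\begin{equation}\label{eq:mass}
\dot\varphi^2=\kappa-k\varphi^2-\frac{2m}\varphi,\qquad D=\frac{3m}{\varphi^5}.
\end{equation}
Suppose that $\varphi$ is not constant. If $\kappa=k=0$, we can take $\Phi>0$ with $\Phi^2=-2\varphi^5/(25m)$, and (c) holds.

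Let $(\kappa,k)\neq(0,0)$. By \eqref{eq:mass}, $e=-5\dot\varphi/\varphi^2$ is not constant. Moreover $d\Phi=\varphi^2d\varphi/\sqrt\Pi$, where $\Pi=\kappa\varphi^2-k\varphi^4-2m\varphi$. Suppose that $\Phi$ is algebraic over $\C(\varphi,\sqrt\Pi)$. Taking its trace, and then the part odd in $\sqrt\Pi$, we find a primitive $R\sqrt\Pi$ with $R\in\C(\varphi)$. Thus
$$
\Pi R_\varphi+\tfrac12\Pi_\varphi R=\varphi^2 .
$$
The root $0$ of $\Pi$ is simple, and there is no triple root. At a double root $d\Phi$ would have a non zero residue. So all the roots are simple, and the equation shows that $R$ is a polynomial. Comparing degrees, $k=0$ and $\deg R=1$. The terms of degree $0$ and $1$ then give $R=0$, a contradiction. Hence (a) holds.
\end{proof}

Let $M$ be biconservative, and put $p=\langle\varphi\partial_r,\eta\rangle$ and $\Sigma=|\grad\Phi|^2=G-p^2$. Since $\overline\nabla_X(\varphi\partial_r)=\dot\varphi X$, we have
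\begin{equation}\label{eq:conformal}
\nabla_X\grad\Phi=\dot\varphi X+pAX,\qquad \grad p=-A(\grad\Phi).
\end{equation}
Where $\Sigma\neq0$ we take $X_1=\grad\Phi/\sqrt\Sigma$. Then
\begin{equation}\label{eq:frame}
\rho=-Dp\sqrt\Sigma,\qquad \omega_1=\frac{pb}{\sqrt\Sigma},\qquad \omega_2=\frac{\dot\varphi+pd}{\sqrt\Sigma}.
\end{equation}

\begin{lemma}\label{lem:b}
If one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds, then $b=0$ wherever $fDp\Sigma\neq0$.
\end{lemma}

\begin{proof}
Suppose that $b\neq0$. By \eqref{eq:du}, $Q\neq0$ and $X_2u\neq0$, so $(\Phi,u)$ are analytic coordinates. With $\Lambda=Q/(Dp)$ we have
$$
X_1=\sqrt\Sigma\,\Big(\partial_\Phi-\frac x\Lambda\partial_u\Big),\qquad
X_2=\sqrt\Sigma\,\frac b\Lambda\,\partial_u .
$$
By \eqref{eq:conformal}, $dp+t\,d\Phi=-\Lambda\,du$. Hence $p+t\Phi$ is a function of $u$ alone, which we write as $tz(u)$. Put
$$
w=z+z_u,\qquad P=\Phi-z,\qquad L=\Phi-w .
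$$
Then $p=-tP$, $\Lambda=tL$ and $Q=-f^2ELP$.

We substitute $b^2=2fx-x^2-Q$ in \eqref{eq:codazzi}, using \eqref{eq:frame}. The second equation gives
$$
x_\Phi-\frac{2fx_u+fx-Q_u-2Q}{2\Lambda}=\frac{G'(f-x)+p(2Q-fx-f^2)}\Sigma .
$$
Adding $b$ times the first equation to $x$ times the second gives
\begin{multline*}
fx_\Phi-\frac{Q_\Phi}2-\frac{Qx_u-x(Q_u+Q)+t(2fx-Q)}\Lambda\\
=\frac{G'(Q-fx)+p(fQ+2Qx-3f^2x)}\Sigma .
\end{multline*}
Both are linear in $x$. Put
$$
\sigma=\frac\Sigma{t^2}=\frac G{t^2}-P^2,\qquad
\mu=\frac{(LP)_u}{LP}=\frac{L-P}P-\frac{w_u}L,
$$
$$
y=\frac{\sigma x}{fLP},\qquad \Theta=y_u+1+\frac{3G'}{2t^2P}.
$$
Since $\Sigma_\Phi=G'+3fp$ and $\Sigma_u=2p\Lambda$, the two equations are equivalent to
\begin{align}
\frac32Ly_\Phi&=\Big(2+\mu-\frac{3L}{2P}\Big)y+\Theta+2ELP+\sigma E\Big(2+\frac\mu2\Big),\label{eq:W1}\\
(1+ELP)\,\Theta&=-\Big(\mu+\frac12\Big)y-\frac{\sigma E}4\Big(3Le+\frac{3L}P+2\mu+5\Big).\label{eq:W2}
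\end{align}
In each of the three classes $1+ELP\not\equiv0$. So the system has the form
\begin{equation}\label{eq:linear}
y_u=a_1y+b_1,\qquad y_\Phi=a_2y+b_2 ,
\end{equation}
and it implies $\Omega_1y=\Omega_0$, where
$$
\Omega_1=\partial_\Phi a_1-\partial_ua_2,\qquad
\Omega_0=\partial_ub_2-\partial_\Phi b_1+a_2b_1-a_1b_2 .
$$

(a). Let $K$ now be the field generated by $\varphi$, by its derivatives and by the germs of meromorphic functions of $u$. It is stable under $\partial_\Phi$ and $\partial_u$. Functions of $\Phi$ and functions of $u$ are linearly disjoint over $\C$, so $\Phi$ is transcendental over $K$. Expanding in powers of $1/\Phi$ over $K$, we find
$$
a_1=O(\Phi^{-2}),\quad b_1=\tfrac34e\Phi+O(1),\quad
a_2=\frac1{3\Phi}+O(\Phi^{-2}),\quad b_2=O(1).
$$
Hence $\Omega_1=O(\Phi^{-2})$ and $\Omega_0=-\frac34e'\Phi+O(1)$, with $e'\neq0$. It follows that $y=\Omega_0/\Omega_1$ lies in $K(\Phi)$ and has some degree $n\geq3$. Write $y=y_n\Phi^n+y_{n-1}\Phi^{n-1}+\cdots$. The second equation of \eqref{eq:linear} gives
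$$
\partial_\Phi y_n=0,\qquad \partial_\Phi y_{n-1}+\big(n-\tfrac13\big)y_n=0 .
$$
Thus $y_{n-1}/y_n+(n-\frac13)\Phi$ is a function of $u$. So $\Phi\in K$, a contradiction.

In the other two classes we use Laurent series in $\Phi^{-1/5}$ whose coefficients are meromorphic in $u$. We shall see that $\Phi a_2$ tends to a constant which is not in $\frac15\mathbb Z$. Hence the second equation of \eqref{eq:linear} has exactly one series solution $\hat y$. This series also solves the first equation. Indeed, if $\Omega_1\neq0$, then $\hat y$ is the expansion of $y=\Omega_0/\Omega_1$. If $\Omega_1=0$, then $\Omega_0=0$. So $\hat y_u-a_1\hat y-b_1$ is a series solution of the homogeneous second equation, and therefore vanishes.

(b). Here $G$ and $E$ are non zero constants. We have $\Phi a_2\to1/3$ and $b_2=O(1)$, so $\hat y=y_1\Phi+y_0+O(\Phi^{-1})$. Since $a_1=O(\Phi^{-2})$ and $b_1\to1$, we get $\partial_uy_1=0$, $\partial_uy_0=1$ and $\Theta\to2$. Put $\zeta=L-P=-z_u$ and $\gamma=(3\zeta+w_u)/2$. The terms of degree $1$ and $0$ in \eqref{eq:W1} give $y_1=E\gamma$ and
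\begin{equation}\label{eq:product}
\frac{y_0}2+2+\frac{2GE}{t^2}=E\gamma\Big(z-\frac32w+\frac\zeta2+w_u\Big)+\frac E2\,\zeta w_u .
\end{equation}
So $\gamma$ is constant. As $w_u=-\zeta-\zeta_u$, this means that $\zeta=\gamma+Ct^2$ for a constant $C$. Hence $z_u$ and $w_u$ are polynomials in $t$. Differentiating \eqref{eq:product} with respect to $u$, we conclude that $GE/t^2$ is a polynomial in $t$, which is false.

(c). Here $ELP\to-\frac{27}{50}$, $\sigma E\to\frac{27}{50}$, $Le\to-2$ and $\mu\to0$. It follows that $\Phi a_2\to-\frac9{23}$ and $\Phi b_2\to-\frac9{23}$, so $\hat y\to-1$. Then \eqref{eq:W1} gives $\Theta\to1/2$, whereas $\Theta\to1$ by its definition. This is again a contradiction.
\end{proof}

\begin{theorem}\label{teo:warped}
Let $N^3=I\times_\varphi\MM^2(\kappa)$. Assume that $N$ has constant scalar curvature, or that $\varphi$ is analytic and satisfies no algebraic differential equation. Then a biconservative surface in $N$ with nowhere vanishing $\grad f$ is, locally, a surface of revolution.
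\end{theorem}

\begin{proof}
If $D\equiv0$, this is the result of \cite{CMOP} (see also \cite{Fu}); in that case the rotations need not preserve the given function $r$. Let $D\not\equiv0$. Under the first assumption, Lemma~\ref{lem:classes} applies. Under the second one (a) holds, since a failure of either condition in (a) would make $\varphi$ differentially algebraic.

The set $U$ where $fDp\Sigma\neq0$ is dense in $M$. Indeed, $\Sigma$ does not vanish on an open set, because the slices $r=\text{constant}$ are CMC. By analyticity, neither does $D$. If $p$ vanished on an open set, we would have $a=b=\rho=0$ and $Q=3f^2/4$ there, against \eqref{eq:du}.

On $U$ we have $b=0$ by Lemma~\ref{lem:b}. Hence $\omega_1=0$, and $X_2a=0$ by \eqref{eq:codazzi}. If $X_2u\neq0$ on an open set, then \eqref{eq:bic-frame} gives $x=0$, that is $a=3f/2$, which contradicts $X_2a=0$. So $X_2u=0$. Thus, up to signs, the frame extends to $M$, with $X_1=\grad f/|\grad f|$. Write $\partial_r=\sin\theta\,X_1+\cos\theta\,\eta$. On $U$, and by continuity on $M$,
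$$
\overline\nabla_{X_1}X_2=0,\qquad X_2r=X_2\theta=X_2d=0 .
$$

The level curves of $f$ therefore lie in slices. Their geodesic curvature $k_g$ in the slice satisfies $k_g\sin\theta=d+(\dot\varphi/\varphi)\cos\theta$. So $X_2k_g=0$ on $U$, and hence on $M$. Fix a level curve, and let $\Gamma$ be its projection to $\MM^2(\kappa)$, which has constant geodesic curvature.

Along an integral curve of $X_1$, the normalized projection of $X_2$ is parallel in $\MM^2(\kappa)$ and orthogonal to the projected velocity. Hence these curves project into the geodesics normal to $\Gamma$. They are also geodesics of $M$ orthogonal to the level curves. So $r$ and $\theta$ depend only on the arc-length $s$ from the fixed level curve. Since $\varphi\varrho_s=\cos\theta$, the same is true of the signed distance $\varrho$ from $\Gamma$. Thus $M$ is locally of the form $(r(s),\varrho(s),v)$.
\end{proof}

\begin{corollary}\label{cor:main}
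Let $N^3$ have constant scalar curvature, and suppose that each of its points is fixed by a non trivial one-parameter group of isometries. If $M^2\subset N^3$ is biconservative and $\grad f$ vanishes nowhere, then $N$ is locally conformally flat and $M$ is, locally, a surface of revolution.
\end{corollary}

\begin{proof}
Consider the identity component of the isometry group. A principal isotropy group has positive dimension and acts trivially on the normal space of its orbit. So the principal orbits have dimension $3$ or $2$.

In the first case $N$ is homogeneous, with isometry group of dimension at least $4$. It is then locally a space form or a space $\E(\kappa,\tau)$ with $\kappa\neq4\tau^2$ (see \cite{D}). For the latter, Theorem~\ref{teo:ekt} gives $\tau=0$.

In the second case the group has dimension $3$. Near each 2-dimensional orbit the metric is locally $dr^2+\varphi^2g_\kappa$. As $O(3)$ has no 2-dimensional subgroup, any other orbit is a fixed point. There $\varphi\to0$, so $m=0$ in \eqref{eq:mass} and the curvature is constant nearby.

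In all cases $N$ is locally a warped product, hence locally conformally flat, and Theorem~\ref{teo:warped} applies.
\end{proof}

\begin{remark}
If $N$ is a warped product with constant scalar curvature and $D\not\equiv0$, then for a CMC surface \eqref{eq:bic} reduces to $fp\grad\Phi=0$. When $p\equiv0$, the surface lies over a curve of $\MM^2(\kappa)$ whose geodesic curvature is $\varphi f$. So the CMC biconservative surfaces are the minimal surfaces, the slices and, for constant $\varphi$, the cylinders over curves of constant geodesic curvature. Together with Proposition~\ref{pro:revolution}, this completes the local classification.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSV} H.~Bibi, M.~Soret, M.~Ville. Biconservative hypersurfaces in Euclidean spaces. arXiv:2610.16434.

\bibitem{BMOR} V.~Branding, S.~Montaldo, C.~Oniciuc, A.~Ratto. Biconservative and biharmonic hypersurfaces in product spaces. arXiv:2610.08104.

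\bibitem{CMOP} R.~Caddeo, S.~Montaldo, C.~Oniciuc, P.~Piu. Surfaces in three-dimensional space forms with divergence-free stress-bienergy tensor. {\it Ann. Mat. Pura Appl.} 193 (2014), 529--550.

\bibitem{D} B.~Daniel. Isometric immersions into 3-dimensional homogeneous manifolds. {\it Comment. Math. Helv.} 82 (2007), 87--131.

\bibitem{F1} D.~Fetcu. The rigidity of biconservative surfaces in $\mathrm{Sol}_3$. arXiv:2404.18056.

\bibitem{F2} D.~Fetcu. Biconservative surfaces in $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$. arXiv:2504.21532.

\bibitem{Fu} Y.~Fu. Explicit classification of biconservative surfaces in Lorentz 3-space forms. {\it Ann. Mat. Pura Appl.} 194 (2015), 805--822.

\bibitem{HV} Th.~Hasanis, Th.~Vlachos. Hypersurfaces in $E^4$ with harmonic mean curvature vector field. {\it Math. Nachr.} 172 (1995), 145--169.

\bibitem{J} G.Y.~Jiang. The conservation law for 2-harmonic maps between Riemannian manifolds. {\it Acta Math. Sinica} 30 (1987), 220--225.

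\bibitem{LMO} E.~Loubeau, S.~Montaldo, C.~Oniciuc. The stress-energy tensor for biharmonic maps. {\it Math. Z.} 259 (2008), 503--524.

\bibitem{MOP} S.~Montaldo, I.I.~Onnis, A.~Passos Passamani. Biconservative surfaces in BCV-spaces. arXiv:1609.04291.

\bibitem{Mo} C.B.~Morrey. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I. {\it Amer. J. Math.} 80 (1958), 198--218.

\bibitem{NO} S.~Nistor, C.~Oniciuc. On the uniqueness of complete biconservative surfaces in $\R^3$. {\it Proc. Amer. Math. Soc.} 147 (2019), 1231--1245.

\bibitem{Y} H.~Y\"ur\"uk. Biconservative surfaces in Lorentzian Bianchi--Cartan--Vranceanu spaces. arXiv:2612.23489.

\end{thebibliography}

\end{document}
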